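# A short proof of the Miyamoto–Suzuki threshold theorems for semilinear heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto and Suzuki determined how singular an initial function may be if $\partial_tu=\Delta u+f(u)$ is to have a local nonnegative solution. We give a shorter proof of their existence theorem, with no additional assumption. The idea is to run the ODE $u'=f(u)$ from a nonlinear heat average of the initial function. One differentiation shows that the result is a supersolution, so no estimate of a Duhamel integral is needed. The same formula covers the doubly critical case. We also shorten the proofs of their nonexistence theorem and of their classification for $f(u)=u^{1+2/N}[\log(u+e)]^\beta$.

## 1. Introduction and main results

Let $N\ge1$. The subject of this paper is the local solvability of

$$
\partial_tu=\Delta u+f(u)\ \text{ in }\mathbb R^N\times(0,T),\qquad u(\cdot,0)=u_0\ge0,\tag{1.1}
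$$

for unbounded $u_0$. Weissler [12] found the critical Lebesgue exponent for $f(u)=u^p$. For general $f$, Fujishima and Ioku [3] showed that the relevant quantity is $F(u_0)^{-N/2}$, where

$$F(u):=\int_u^\infty\frac{d\tau}{f(\tau)}.$$

Their existence theorem assumes that $f'F$ approaches its limit from below. Giraudon and Miyamoto [4] removed this assumption in part of the subcritical range. Miyamoto and Suzuki [9] removed it in the critical case, and extended Miyamoto's doubly critical result [8] to general $f$.

We fix the notation. Put

$$n:=N/2,\qquad \ell(s):=\log(e+s),\qquad \|\phi\|_{\rm ul}:=\sup_{y\in\mathbb R^N}\int_{|x-y|<1}|\phi|\,dx .$$

The space $L^1_{\rm ul}$ consists of the functions with $\|\phi\|_{\rm ul}<\infty$, and $\mathcal L^1_{\rm ul}$ is the closure in it of the bounded uniformly continuous functions. We write $S(t)$ for the heat semigroup and $G(x,t)$ for its kernel. The standing condition on $f$ is

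$$f\in C[0,\infty)\cap C^1(0,\infty),\qquad f>0,\ \ f'\ge0,\ \ F<\infty\ \text{ on }(0,\infty).\tag{f}$$

We write $f\in X_q$ if (f) holds and $f'(u)F(u)\to q$ as $u\to\infty$.

**Definition 1.1.** A *solution* of (1.1) is a nonnegative $u\in L^\infty((0,T),L^1_{\rm ul})\cap L^\infty_{\rm loc}((0,T),L^\infty)$ with

$$u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\,ds\quad\text{a.e., for }0<t<T.$$

A *supersolution* satisfies this with $\ge$ in place of $=$. We call (1.1) *solvable* if it has a solution for some $T>0$.

Theorems A–D below are those of [9], with the same letters. The first is the main existence theorem.

**Theorem A.** *Let $f\in X_q$, and assume one of the following.*

1. *$r>n$, $q<1+r$ and $F(u_0)^{-r}\in L^1_{\rm ul}$.*
2. *$r>n$, $q=1+r$, $F(u_0)^{-r}\in L^1_{\rm ul}$, and $f'F\le q$ for large $u$.*
3. *$r=n$, $q<1+r$ and $F(u_0)^{-r}\in\mathcal L^1_{\rm ul}$.*

*Then (1.1) has a solution with $\sup_{0<t<T}\|F(u(t))^{-r}\|_{\rm ul}<\infty$.*

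The remaining point $(q,r)=(1+n,n)$ is called doubly critical. To treat it, set

$$h:=F^{-n},\qquad J_\alpha:=h\,\ell(h)^\alpha,\qquad f_\beta(u):=u^{1+1/n}\ell(u)^\beta.$$

Let $F_\beta$ and $h_\beta$ denote $F$ and $h$ for $f=f_\beta$.

**Theorem B.** *Let $f\in X_{1+n}$, and assume one of the following.*

1. *$\alpha>n$, $J_\alpha(u_0)\in L^1_{\rm ul}$, and $J_\alpha$ is convex for large $u$.*
2. *$\alpha=n$, $J_\alpha(u_0)\in\mathcal L^1_{\rm ul}$, and for some $\rho<1$,*
$$f'(u)F(u)\le1+n+\frac{n^2\rho}{\ell(h(u))}\quad\text{for large }u.\tag{1.2}$$

*Then (1.1) has a solution with $\sup_{0<t<T}\|J_\alpha(u(t))\|_{\rm ul}<\infty$.*

**Theorem C.** *Assume (f). Suppose that, for some $\beta>-1$ and $\delta\in(0,1)$, the function $F^{-1}\circ F_\beta$ is convex for large $u$ and $F(u)\le Cu^{-1/n}\ell(u)^\delta$ for large $u$. Then for every $\alpha\in[0,n)$ there is a nonnegative $u_0\in L^1_{\rm ul}$ with $J_\alpha(u_0)\in L^1_{\rm ul}$ for which (1.1) is not solvable.*

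In [9] this is stated for $\beta>0$. Next, let $\kappa\approx3.146$ be the larger root of $\kappa=2+\log\kappa$.

**Theorem D.** *Let $f=f_\beta$.*

1. *For nonnegative $u_0\in L^1_{\rm ul}$, problem (1.1) is solvable in each of these cases:*
   - *(a) $\alpha>n$, $\beta\ge-1$ and $J_\alpha(u_0)\in L^1_{\rm ul}$;*
   - *(b) $\beta>-1$ and $J_n(u_0)\in\mathcal L^1_{\rm ul}$;*
   - *(c) $-(1+1/n)\kappa\le\beta<-1$.*
2. *Solvability fails for some nonnegative $u_0$ with*
   - *(a) $u_0,J_\alpha(u_0)\in L^1_{\rm ul}$, if $\beta>-1$ and $0\le\alpha<n$;*
   - *(b) $u_0,J_\alpha(u_0)\in\mathcal L^1_{\rm ul}$, if $\beta=-1$ and $0\le\alpha\le n$.*

We now describe the method. In [9], the function $J^{-1}((1+\sigma)S(t)J(u_0))$, with $J$ convex, is inserted into the integral equation. This produces an integral condition involving an auxiliary exponent and two running suprema. In the critical case, that condition is checked by monotonicity arguments, growth bounds for $f$ and $F$, and L'Hospital's rule. Tsusaka's recent extension to the Hardy equation [11] follows the same route. Fujishima, Hisa, Ishige and Laister [2] also use a convex power of $1/F$, for $q<1+n$, and obtain finer results that include fractional diffusion.

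We use instead, after replacing $u_0$ by $\max\{u_0,M\}$,

$$\bar u=F^{-1}(y-t),\qquad y=\big(S(t)F(u_0)^{-r}\big)^{-1/r}.\tag{1.3}$$

This function satisfies the exact identity

$$\partial_t\bar u-\Delta\bar u-f(\bar u)=f(\bar u)\,|\nabla y|^2\Big(\frac{1+r}{y}-\frac{f'(\bar u)F(\bar u)}{y-t}\Big).$$

If $q<1+r$, the right side is nonnegative as soon as $t/y$ is small. That smallness is just the $L^1$–$L^\infty$ estimate for $S(t)$. This is the whole mechanism behind Theorem A(1) and (3), and a logarithmic change in the definition of $y$ gives Theorem B(2). The other existence cases need only a time-dependent factor.

Several ingredients are borrowed.

- Composing the ODE flow with $S(t)u_0$ is a classical way to build *sub*solutions for convex $f$; see Meier [7], and compare [2, Lemma 2.3]. We have not seen the supersolution (1.3) elsewhere.
- Convex changes of the unknown through $F$ come from [3, 9]. Monotone iteration and the time-dependent factor go back to Weissler [13]; see also Robinson and Sierżęga [10].
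- For nonexistence we keep the reduction to $f_\beta$ and the initial function of [9]. Lemma 4.1 streamlines the Gaussian-average argument of [13, 5, 9]. Related necessary conditions are in [1].

Section 2 collects standard facts. Theorems A and B are proved in Section 3, Theorem C in Section 4, and Theorem D in Section 5. Section 6 is a summary. Section 7 recovers the abstract criterion [9, Theorem 3.1], which our other proofs do not need. No result of [9] is used. We do not revisit its Theorem E, which concerns regular variation rather than (1.1).

## 2. An example and preliminaries

The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

### 2.1. The example $f_\beta$

This subsection is used only for Theorems C and D. We have

$$\frac{uf_\beta'(u)}{f_\beta(u)}=1+\frac1n+\frac{\beta u}{(e+u)\ell(u)},\qquad \min_{u>0}\frac{(e+u)\ell(u)}u=\kappa.$$

So (f) holds for $\beta\ge-(1+1/n)\kappa$. Also, $f_\beta$ is convex for large $u$.

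For $s\ge1$, the difference $\ell(us)-\ell(u)$ lies in $[0,\log s]$ and tends to $\log s$ as $u\to\infty$. Dominated convergence gives

$$\frac{f_\beta(u)F_\beta(u)}u=\int_1^\infty\Big(\frac{\ell(us)}{\ell(u)}\Big)^{-\beta}\frac{ds}{s^{1+1/n}}=n-\frac{n^2\beta+o(1)}{\ell(u)}.$$

Hence, as $u\to\infty$,

$$h_\beta(u)\asymp u\,\ell(u)^{n\beta},\qquad f_\beta'(u)F_\beta(u)=1+n-\frac{n^2\beta+o(1)}{\ell(h_\beta(u))}.\tag{2.1}$$

### 2.2. Preliminaries

For $\phi\in L^1_{\rm ul}$ and $0<t\le1$,

$$\|S(t)\phi\|_{\rm ul}\le\|\phi\|_{\rm ul},\qquad t^n\|S(t)\phi\|_\infty\le C\|\phi\|_{\rm ul}.\tag{2.2}$$

The first bound is Minkowski's inequality. The second follows by summing the Gaussian over unit cubes. Approximation by bounded functions then gives

$$t^n\|S(t)\phi\|_\infty\to0\quad(t\to0)\qquad\text{if }\phi\in\mathcal L^1_{\rm ul}.\tag{2.3}$$

Call $v\in C^{2,1}(\mathbb R^N\times(0,T))$ *regular* if $v,\nabla v,\nabla^2v,\partial_tv$ are bounded on $\mathbb R^N\times I$ for every compact $I\subset(0,T)$.

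**Lemma 2.1.** *Let $f\ge0$ be continuous and nondecreasing. Let $v\in L^\infty((0,T),L^1_{\rm ul})$ be regular, with $\partial_tv-\Delta v\ge f(v)$ and $v(t)\ge S(t)u_0$. Then $v$ is a supersolution of (1.1), and there is a solution $u\le v$.*

*Proof.* For $0<\tau<t$, Duhamel's formula and $S(t-\tau)v(\tau)\ge S(t)u_0$ give

$$v(t)\ge S(t)u_0+\int_\tau^tS(t-s)f(v(s))\,ds.$$

Letting $\tau\to0$ shows that $v$ is a supersolution. The Picard iterates starting from $0$ therefore increase and stay below $v$. Their limit is a solution by monotone convergence. ∎

## 3. Existence

Let $M>0$, and let $J\in C^2[M,\infty)$ satisfy $J>0$ and $J'>0$. Put $u_1:=\max\{u_0,M\}$, assume $J(u_1)\in L^1_{\rm ul}$, and set $W(t):=S(t)J(u_1)$. By (2.2), there are $K,T>0$ with

$$J(M)\le W(x,t)\le Kt^{-n}\qquad(0<t\le T).\tag{3.1}$$

We may always decrease $T$. If $J(u_1)\le C(1+\phi)$ with $\phi\in\mathcal L^1_{\rm ul}$, then by (2.3) *any* $K>0$ will do once $T$ is small. Define

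$$D:=\{(t,w):0<t\le T,\ J(M)\le w\le Kt^{-n}\}.$$

**Lemma 3.1.** *Let $f\ge0$ be continuous and nondecreasing, and let $J$ be convex. Suppose that $U:D\to[M,\infty)$ is continuous, has continuous derivatives $U_t,U_w,U_{ww}$, and satisfies*

$$U_t\ge f(U),\qquad U_{ww}\le0,\qquad w\le J(U)\le Cw.\tag{3.2}$$

*Then (1.1) has a solution with $\sup_{0<t<T}\|J(\max\{u(t),M\})\|_{\rm ul}<\infty$.*

*Proof.* The function $\bar u:=U(t,W)$ is regular, and

$$\partial_t\bar u-\Delta\bar u=U_t-U_{ww}|\nabla W|^2\ge f(\bar u).$$

Convexity of $J$ gives $\bar u\le CJ(\bar u)\le CW$, which is bounded in $L^1_{\rm ul}$. Jensen's inequality gives $J(\bar u)\ge W\ge J(S(t)u_1)$, so $\bar u\ge S(t)u_0$. Lemma 2.1 yields a solution $u\le\bar u$, and then $J(\max\{u,M\})\le CW$. ∎

We make two choices of $U$. The first is the ODE flow.

**Lemma 3.2.** *Assume (f). Let $J=\Psi\circ F$, where $\Psi\in C^2(0,F(M)]$ satisfies $\Psi'<0$, $\Psi(0+)=\infty$ and $\Psi(y/2)\le C\Psi(y)$. Put $R(y):=-y\Psi''(y)/\Psi'(y)$. Suppose that, whenever $0\le t\le T$, $0<y\le F(M)$ and $t^n\Psi(y)\le K$, we have $t\le y/2$ and*

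$$f'(U)F(U)\le\Big(1-\frac ty\Big)R(y),\qquad\text{where }U:=F^{-1}(y-t).\tag{3.3}$$

*Then the conclusion of Lemma 3.1 holds.*

*Proof.* Regard $U$ as a function of $t$ and $w=\Psi(y)$. Since $F'=-1/f$,

$$U_t=f(U),\qquad U_w=-\frac{f(U)}{\Psi'(y)},\qquad U_{ww}=\frac{f(U)}{\Psi'(y)^2}\Big(f'(U)-\frac{R(y)}y\Big).$$

As $F(U)=y-t$, condition (3.3) says exactly that $U_{ww}\le0$. At $t=0$ it says that $J^{-1}$ is concave, so $J$ is convex. Finally, $J(U)=\Psi(y-t)$ lies between $w$ and $\Psi(y/2)\le Cw$. ∎

The second choice is a time-dependent factor.

**Lemma 3.3.** *Let $f\ge0$ be continuous and nondecreasing, and let $J$ be convex. If*

$$fJ'/J\le CJ^{1/n}\ell(J)^{-\gamma}\quad\text{on }[M,\infty)\quad\text{for some }\gamma>1,$$

*then the conclusion of Lemma 3.1 holds.*

*Proof.* The function $s^{1/n}\ell(s)^{-\gamma}$ increases for large $s$. Hence, for small $t$,

$$\frac{f(u)J'(u)}{J(u)}\le\mu(t):=\frac{C}{t\,|\log t|^{\gamma}}\qquad\text{whenever }u\ge M\text{ and }J(u)\le2Kt^{-n}.$$

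Decrease $T$ so that $\int_0^T\mu\le\log2$, and put $U:=J^{-1}\big(w\exp\int_0^t\mu\big)$. Then $U$ is concave in $w$, we have $w\le J(U)\le2w$, and $U_t=\mu J(U)/J'(U)\ge f(U)$. ∎

**Proof of Theorem A.** Take $J=F^{-r}$.

*Cases (1) and (3).* Here $\Psi(y)=y^{-r}$ and $R\equiv1+r$. Choose $\sigma\in(0,1/2)$ and $M$ so that $f'F\le(1-\sigma)(1+r)$ on $[M,\infty)$. The inequality $t^n\Psi(y)\le K$ gives

$$t/y\le K^{1/r}t^{1-n/r}.$$

The right side is at most $\sigma$ in case (1) if $T$ is small, and in case (3) if we choose $K=\sigma^n$. Thus (3.3) holds, and Lemma 3.2 applies.

*Case (2).* For large $u$,

$$J''=\frac{r(1+r-f'F)}{f^2F^{r+2}}\ge0,\qquad \frac{fJ'}J=rJ^{1/r}.$$

Since $1/r<1/n$, Lemma 3.3 applies.

In all cases the stated bound follows because $F^{-r}$ is increasing. ∎

**Proof of Theorem B.** *Case (1).* For large $u$, the function $J=J_\alpha$ is convex and

$$\frac{fJ'}{J}=\frac nF\Big(1+\frac{\alpha h}{(e+h)\ell(h)}\Big)\le Ch^{1/n}\le CJ^{1/n}\ell(J)^{-\alpha/n}.$$

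Apply Lemma 3.3 with $\gamma=\alpha/n$.

*Case (2).* We may assume $\rho\ge0$. Write $L:=\log(1/y)$ and take

$$\Psi(y)=(L/y)^n,\qquad\text{so that}\qquad R(y)=1+n+\frac{n-1}L+\frac1{L+1}.$$

Fix $\rho'\in(\rho,1)$. Choose $M$ so large that (1.2) holds on $[M,\infty)$, and that $L\ge1$ and $R(y)\ge1+n+n\rho'/L$ for $y\le F(M)$.

On $[M,\infty)$ we have $J=\Psi\circ F\asymp J_n$. So we may take $K=\varepsilon^n$ with any $\varepsilon\in(0,1/2]$. The inequality $t^n\Psi(y)\le K$ then reads $t/y\le\varepsilon/L$.

Since $F(U)\le y$, we have $\ell(h(U))\ge nL$. Therefore

$$f'(U)F(U)\le1+n+\frac{n\rho}L,\qquad\Big(1-\frac ty\Big)R(y)\ge1+n+\frac{n\rho'-(1+2n)\varepsilon}L.$$

For small $\varepsilon$ this gives (3.3), and Lemma 3.2 applies.

In both cases the stated bound follows because $J_\alpha$ is increasing and $J_\alpha\asymp J$ on $[M,\infty)$. ∎

## 4. Nonexistence

**Lemma 4.1.** *Let $f_\beta$ be convex on $[M,\infty)$, where $M>0$. Let $v\ge M$ be a supersolution of (1.1) with nonlinearity $f_\beta$ and initial function $v_0$, and assume $v\in L^\infty((0,T),L^1_{\rm ul})$. Put $m(t):=\int_{|x|^2<t}v_0\,dx$, and suppose $m(t)\ge t^{n/2}$ for small $t$. Then, for some $t_0\in(0,1)$,*

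$$m(\tau)\le C\Big(\int_\tau^{t_0}|\log s|^\beta\,\frac{ds}s\Big)^{-n}\qquad(0<\tau<t_0).$$

*Proof.* Let $z(t):=t^n[S(t)v(t)](0)$. By (2.2), $z\le C$ for a.e. small $t$.

Apply $S(t)$ to the inequality defining a supersolution, and evaluate at the origin. For $s<t$ we have $G(\cdot,2t-s)\ge(s/2t)^nG(\cdot,s)$. Jensen's inequality therefore gives

$$z(t)\ge c\,m(t)+c\int_0^ts^nf_\beta\big(s^{-n}z(s)\big)\,ds.$$

In particular $ct^{n/2}\le z(t)\le C$, so $\ell(t^{-n}z(t))\asymp|\log t|$ a.e. on some interval $(0,t_0)$. Hence, for a.e. $t\in(\tau,t_0)$,

$$z(t)\ge H(t):=c\,m(\tau)+c\int_\tau^tz(s)^{1+1/n}|\log s|^\beta\,\frac{ds}s.$$

Thus $-(H^{-1/n})'\ge c|\log t|^\beta/t$ a.e. Integrating over $(\tau,t_0)$ and using $H(\tau)=c\,m(\tau)$ proves the claim. ∎

**Proof of Theorem C.** Put $P:=F_\beta^{-1}\circ F$. It is increasing and $C^2$, and satisfies $P'f=f_\beta(P)$ and $h_\beta(P)=h$. Choose $M$ so that $P$ is concave on $[M,\infty)$ and $f_\beta$ is convex on $[P(M),\infty)$.

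Fix $\lambda$ with $\max\{\alpha,n\delta,-n\beta\}<\lambda<n$, and define $u_0\ge M$ by

$$h(u_0)=h(M)+|x|^{-N}\big|\log|x|\big|^{-1-\lambda}\,\mathbf 1_{\{|x|<1/e\}}.$$

Near the origin $\ell(h(u_0))\asymp|\log|x||$, so $J_a(u_0)\in L^1_{\rm ul}$ for every $a<\lambda$. This covers $a=\alpha$.

The bound on $F$ says that $u\le Ch(u)\ell(u)^{n\delta}$ for large $u$. This implies $\ell(u)\le C\ell(h(u))$, and hence $u\le CJ_{n\delta}(u)$. So $u_0\in L^1_{\rm ul}$ as well.

Suppose that a solution $u$ exists. Then $u\ge S(t)u_0\ge M$. On compact time intervals $u$ is bounded and $f$ is Lipschitz on its range. The interior Hölder and Schauder estimates for the heat equation [6] show that $u$ is a regular classical solution.

Put $v:=P(u)$ and $v_0:=P(u_0)$. By concavity of $P$, we have $v\le C(1+u)$ and

$$\partial_tv-\Delta v=f_\beta(v)-P''(u)|\nabla u|^2\ge f_\beta(v),\qquad v(t)\ge P(S(t)u_0)\ge S(t)v_0.$$

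By Lemma 2.1, $v$ is a supersolution for $f_\beta$ with initial function $v_0$.

Since $h_\beta(v_0)=h(u_0)$, (2.1) gives $v_0\asymp|x|^{-N}|\log|x||^{-1-\lambda-n\beta}$ near the origin. Thus

$$m(t)\asymp|\log t|^{-\lambda-n\beta}\qquad(t\to0).$$

Lemma 4.1 gives $m(t)\le C|\log t|^{-n-n\beta}$ for small $t$. This contradicts $\lambda<n$. ∎

## 5. The case $f_\beta(u)=u^{1+2/N}[\log(u+e)]^\beta$

**Proof of Theorem D.** By (2.1), $J_\alpha(u)\asymp u\,\ell(u)^{\alpha+n\beta}$ for large $u$.

*(1)(a) and (1)(c).* Take $J(u)=u\,\ell(u)^b$, with $b=\alpha+n\beta>0$ in (a) and $b=0$ in (c). Then $J(u_0)\in L^1_{\rm ul}$. For large $u$, the function $J$ is convex and

$$f_\beta J'/J\asymp J^{1/n}\ell(J)^{-\gamma},\qquad\gamma=b/n-\beta>1.$$

Lemma 3.3 applies.

*(1)(b).* By (2.1), condition (1.2) holds for any $\rho\in(-\beta,1)$. Apply Theorem B(2).

*(2)(a).* Apply Theorem C with $f=f_\beta$ and $\max\{0,-\beta\}<\delta<1$. Here $F^{-1}\circ F_\beta$ is the identity.

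*(2)(b).* Choose $M\ge1$ so that $f_{-1}$ is convex on $[M,\infty)$, and put

$$u_0:=M+|x|^{-N}\big|\log|x|\big|^{-1}\big(\log\big|\log|x|\big|\big)^{-1-n/2}\,\mathbf 1_{\{|x|<e^{-e}\}}.$$

Since $\alpha\le n$, we have $J_\alpha(u_0)\le Cu_0$. So each of $u_0$ and $J_\alpha(u_0)$ is a constant plus an integrable function, and lies in $\mathcal L^1_{\rm ul}$.

Here $m(t)\asymp(\log|\log t|)^{-n/2}$ as $t\to0$. If a solution existed, Lemma 4.1 would give $m(t)\le C(\log|\log t|)^{-n}$, a contradiction. ∎

## 6. Summary

The critical and doubly critical existence theorems both reduce to the pointwise inequality (3.3). It compares $t/y$ with the gap between $R$ and $f'F$.

- In Theorem A(3) the gap is bounded below by a positive constant, and (2.3) gives $t/y=o(1)$.
- In Theorem B(2) the gap is at least $c/\log(1/y)$, and (2.3) gives $t/y=o(1/\log(1/y))$. This explains both the exponent $\alpha=N/2$ and the condition $\rho<1$.

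The proof of Theorem A(1) and (3) uses only $\limsup_{u\to\infty}f'F<1+r$, so the limit $q$ need not exist.

## 7. Appendix to [9]: the abstract criterion

Lemma 3.1 also yields [9, Theorem 3.1]. The choice of $U$ below is modelled on the additive supersolutions of [10].

**Theorem 7.1.** *Let $f\ge0$ be continuous and nondecreasing. Let $J\in C^2[0,\infty)$ be convex for large $u$, with $J,J'>0$ on $(0,\infty)$. For some $\theta\in(0,1]$ and $\xi\ge0$, put*

$$\tilde f(u):=\sup_{[\xi,u]}\frac f{J^\theta},\qquad\tilde J(u):=\sup_{[\xi,u]}\frac{J'}{J^{1-\theta}},\qquad I(\eta):=\tilde J(\eta)\int_\eta^\infty\frac{\tilde fJ'}{J^{1+1/n}}\,d\tau.$$

*Suppose either that $J(u_0)\in L^1_{\rm ul}$ and $\lim_{\eta\to\infty}I(\eta)=0$, or that $J(u_0)\in\mathcal L^1_{\rm ul}$ and $\limsup_{\eta\to\infty}I(\eta)<\infty$. Then (1.1) has a solution with $\sup_{0<t<T}\|J(u(t))\|_{\rm ul}<\infty$.*

*Proof.* Take $M>\xi$ with $J$ convex on $[M,\infty)$. Set

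$$\eta(t):=J^{-1}(2Kt^{-n}),\qquad a(t):=2\int_0^t\tilde f(\eta(s))\,ds,\qquad U:=J^{-1}(w)+a(t)w^\theta.$$

Then $U$ is concave in $w$. A change of variables gives

$$a(t)\tilde J(\eta(t))=\frac2n(2K)^{1/n}I(\eta(t)).$$

Under either hypothesis we can choose $K,T$ in (3.1) so that this is at most $1/2$ on $(0,T]$.

For $(t,w)\in D$, put $u^*:=J^{-1}(2w)\le\eta(t)$. Concavity of $J^{-1}$ gives

$$u^*-J^{-1}(w)\ge\frac w{J'(u^*)}\ge\frac{w^\theta}{2\tilde J(\eta(t))}\ge a(t)w^\theta.$$

Hence $U\le u^*$. It follows that $w\le J(U)\le2w$ and $f(U)\le\tilde f(\eta(t))(2w)^\theta\le U_t$. Lemma 3.1 applies. ∎
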